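\documentclass[12pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Homeo}{\operatorname{Homeo}}
\newcommand{\Act}{\operatorname{Act}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\rt}{\mathbf{0}}

\begin{document}

\title[Ample generics]{Ample generics in homeomorphism groups of the Cantor fan and the Lelek fan}
\author{Claude}
\date{Autonomous unpublished manuscript}

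\begin{abstract}
Malicki recently proved that the homeomorphism groups of the Cantor fan and of the Lelek fan have comeager conjugacy classes. We show that both groups have ample generics, and hence automatic continuity and the small index property. More generally, every finitely generated virtually free group has a generic action on each of the two fans. The proof rests on a characterization of the countable groups that have such an action, in terms of an orbit tracing property, and on a stable model built from staircase relations on a tree. As applications, we show that the generic action has shadowing, that no group element has Li--Yorke pairs in it, and that finitely generated virtually free groups also have generic actions on the Cantor set.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns typical \emph{tuples} of homeomorphisms of two classical continua, the Cantor fan $C$ and the Lelek fan $L$. For a compact metric space $X$, the Polish group $\Homeo(X)$ acts on $\Homeo(X)^n$ by
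$$h\cdot(f_1,\ldots,f_n)=(hf_1h^{-1},\ldots,hf_nh^{-1}).$$
The group has the \emph{strong Rokhlin property} if this action has a comeager orbit for $n=1$. It has \emph{ample generics} if there is a comeager orbit for every $n$. An $n$-tuple of homeomorphisms is the same thing as an action of the free group $F_n$. So one may ask, for any countable group $\Gamma$, whether it has a \emph{generic action} on $X$, that is, an action whose conjugacy class is comeager in the space of all actions of $\Gamma$ on $X$.

Ample generics have strong consequences. Kechris--Rosendal \cite{KeRo} showed that they imply automatic continuity and the small index property. They also proved the strong Rokhlin property for the Cantor set, and Kwiatkowska \cite{Kw} strengthened this to ample generics. Doucha \cite{Do} obtained generic actions on the Cantor set for free products of finitely many finite or cyclic groups, whereas $\ZZ^2$ has no such action by Hochman \cite{Ho}. The first Polish groups with ample generics that are not non-archimedean were found by Ka\"ichouh--Le Ma\^itre \cite{KaLe} and Malicki \cite{Ma1}.

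Much less is known for continua. The group $\Homeo_+([0,1])$ has a comeager conjugacy class \cite{Hj}, but it does not have ample generics (see \cite{RoSo}). Iyer \cite{Iy} found an open subgroup with a comeager conjugacy class in the homeomorphism group of the universal Knaster continuum. Barto\v{s}ov\'a--Kwiatkowska \cite{BaKw} proved that $\Homeo(L)$ has a dense conjugacy class. The work closest to ours is that of Malicki \cite{Ma2}. He characterized the strong Rokhlin property by weak minimal amalgamation and verified this condition for both $\Homeo(C)$ and $\Homeo(L)$. He also showed that the generic homeomorphism of either fan has no Li--Yorke pairs. To our knowledge, the existence of a generic pair of homeomorphisms was open for both fans.

Our main result, Theorem \ref{th:Main}, states that \emph{every finitely generated virtually free group has a generic action on $C$ and on $L$}. Malicki's theorems on the fans are the case $\Gamma=\ZZ$. Taking $\Gamma=F_n$, we get that \emph{$\Homeo(C)$ and $\Homeo(L)$ have ample generics}. It follows that both groups have automatic continuity, and that $\Homeo(L)$ has no proper subgroup of index less than $2^{\aleph_0}$. We also prove that the generic action has shadowing, and that no element of $\Gamma$ has Li--Yorke pairs in it (Theorem \ref{th:Dynamics}). Finally, the construction yields generic actions of all finitely generated virtually free groups on the Cantor set (Theorem \ref{th:Cantor}).

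Like \cite{Ma2}, we start from Rosendal's criterion, but we do not amalgamate finite digraphs. On the fans, approximate conjugacy of two actions is equivalent to the possibility of matching their spokes so that whole orbits stay close. The matching need not be continuous or equivariant, because the space of \emph{all} matchings can be used as the base of a new fan. This gives a criterion for arbitrary countable groups, with no further hypothesis (Theorem \ref{th:Criterion}). To verify it, we let $\Gamma$ act on a tree, and we use two devices. Spokes are coded by labels that determine their neighbors in all directions but one; this idea is due to Kwiatkowska \cite{Kw}, and it was developed in \cite{Do}. The maps between spokes are approximated by staircases whose steps are in general position, in the manner of a ping-pong argument. For the Lelek fan we also rely on the projective homogeneity theorem of \cite{BaKw}.

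Two problems remain. We do not know whether the converse of Theorem \ref{th:Main} holds, that is, whether a finitely generated group with a generic action on the fans must be virtually free. Moreover, our method depends on the zero-dimensional base of a fan. It does not decide the questions raised in \cite{Ma2} about the pseudo-arc, the Sierpi\'nski carpet and the Hilbert cube.

Section 2 fixes notation and collects the facts about fans that we need. In Section 3 we lift invariant families of paths to actions on fans, and in Section 4 we derive the criterion. Section 5 studies staircase systems on trees, with no group present. Section 6 contains the main theorem and its applications.

\section{Basic notions}

\subsection{Spaces of actions}
Let $(X,d)$ be a compact metric space. We also write $d$ for the supremum metric on maps into $X$. For a countable group $\Gamma$, let $\Act(\Gamma,X)$ be the set of homomorphisms $f\colon\Gamma\to\Homeo(X)$, written $\gamma\mapsto f^\gamma$. It is a closed subset of $\Homeo(X)^\Gamma$, and $\Homeo(X)$ acts on it continuously by conjugation. We use the following criterion of Rosendal; see \cite[Proposition 3.2]{BeMeTs}.

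\begin{proposition}\label{pr:Rosendal}
A continuous, topologically transitive action of a Polish group $G$ on a Polish space has a comeager orbit iff the following holds. For every open $O\ni 1_G$ and every non-empty open $U$, there is a non-empty open $U'\subseteq U$ such that $O\cdot U_1\cap U_2\neq\emptyset$ for all non-empty open $U_1,U_2\subseteq U'$.
\end{proposition}

\subsection{Fans}
Let $Z$ be a non-empty, compact, zero-dimensional metrizable space, and let $\ell\colon Z\to[0,1]$ be upper semicontinuous. By a \emph{fan} we mean a space of the form
$$F(\ell)=\{(z,t):z\in Z,\ 0\le t\le\ell(z)\}/(Z\times\{0\}).$$
The collapsed point is the \emph{root} $\rt$. The \emph{height} of $x=(z,t)$ is $|x|=t$, and we put $s\cdot x=(z,st)$ for $s\in[0,1]$. We write $y\le x$ if $y=s\cdot x$ for some $s$. This is a closed partial order, and $[\rt,x]$ denotes the set of points below $x$.

If $Z=A$ is finite and $\ell\equiv1$, then $F(\ell)$ is the \emph{star} with \emph{legs} $a\in A$ and \emph{tips} $(a,1)$. Stars carry the path metric $d$, in which each leg has length $1$. Products of two stars, or of two intervals, carry the maximum metric.

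We call $F(\ell)$ a \emph{copy of $C$} if $Z$ is a Cantor set and $\ell\equiv1$. We call it a \emph{copy of $L$} if it is nondegenerate and its endpoints $(z,\ell(z))$, $\ell(z)>0$, are dense in it. All copies of $L$ are homeomorphic \cite{BuOv,Ch}. A homeomorphism between copies preserves the root, which is the only ramification point. Hence it preserves the order.

From now on $X$ is a fixed copy of $C$ or of $L$, with a compatible metric $d$. We treat the two cases together by means of the following convention. If $X=C$, we consider only fans $Y$ with $\ell\equiv 1$, and we put $E(Y)=\{y:|y|=1\}$. If $X=L$, we put $E(Y)=Y$. In both cases $E(X)$ is compact and invariant under $\Homeo(X)$.

A \emph{morphism} $p\colon Y\to Y'$ of fans is a continuous map that preserves the root and the order and maps $E(Y)$ into $E(Y')$. A surjective morphism is an \emph{epimorphism}. A morphism maps $[\rt,y]$ onto $[\rt,p(y)]$, so it is onto as soon as its image contains all maximal points.

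\begin{lemma}\label{le:Near}
For every $\epsilon>0$ there is a finite $N\subseteq E(X)$ with the following property. If $Y$ is a copy of $X$ and $p\colon Y\to X$ is a morphism whose image contains $N$, then there is a homeomorphism $h\colon Y\to X$ with $d(p,h)<\epsilon$. In particular, every epimorphism $Y\to X$ is a uniform limit of homeomorphisms.
\end{lemma}

\begin{proof}
Write $X=F(\ell)$ with $\{\ell>0\}$ dense in $Z$. Partition $Z$ into at least three non-empty clopen sets $Z_a$, $a\in A$. The formula $q(z,t)=(a,t/\max_{Z_a}\ell)$, for $z\in Z_a$, defines an epimorphism onto the star with legs $A$. If the partition is fine enough, the fibers of $q$ have diameter less than $\epsilon$. By compactness, there is then $\eta\in(0,1)$ such that $d(qx,qx')\le\eta$ implies $d(x,x')<\epsilon$. Let $N$ contain a preimage of each tip. If the image of $p$ contains $N$, then $qp$ is an epimorphism. It suffices to find a homeomorphism $h$ with $d(qp,qh)\le\eta$.

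For $X=L$, we use \cite[Theorem 2.12(2)]{BaKw}. It states that if $p_1,p_2$ are continuous surjections from $L$ onto a smooth fan which preserve the root and the order, then $p_1$ is a uniform limit of maps $p_2h$ with $h\in\Homeo(L)$. A star with at least three legs is a smooth fan, so we are done.

For $X=C$, let $Z'$ be the base of $Y$, and write $qp(z,t)=(\alpha(z),\theta_z(t))$. Here $\alpha\colon Z'\to A$ is a continuous surjection, $\theta_z(t)$ is jointly continuous, and each $\theta_z$ is a nondecreasing surjection of $[0,1]$. Choose a homeomorphism $\varphi\colon Z'\to Z$ that maps each $\alpha^{-1}(a)$ onto $Z_a$. Then $h(z,t)=(\varphi(z),(1-\eta)\theta_z(t)+\eta t)$ is as required.
\end{proof}

\section{Paths, and induced actions on fans}

Let $W=\prod_iY_i$ be a finite or countable product of fans, ordered coordinatewise, with least element $\rt$. Fix positive weights $\alpha_i$ with sum $1$, and put $|\xi|=\sum_i\alpha_i|\xi_i|$. A \emph{path} in $W$ is a compact, connected, linearly ordered set $\omega\ni\rt$. If $X=C$, we also require that $\omega$ contain a point all of whose coordinates have height $1$.

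The function $|\cdot|$ maps a path $\omega$ homeomorphically onto an interval $[0,|\omega|]$. Since the order is closed, a Hausdorff limit of paths is a path. So the paths form a compact subset of the hyperspace of $W$.

\begin{proposition}\label{pr:Lift}
Let a countable group $\Gamma$ act on $W$ by order-preserving homeomorphisms that map paths to paths. Let $W'\subseteq W$ be a closed invariant set that contains a path other than $\{\rt\}$. Then there are a copy $Y$ of $X$, an action $k$ of $\Gamma$ on $Y$, and a continuous equivariant map $p\colon Y\to W'$ such that
\begin{enumerate}
\item each coordinate $p_i\colon Y\to Y_i$ is a morphism,
\item the image of $p$ contains every path contained in $W'$.
\end{enumerate}
\end{proposition}

\begin{proof}
The paths contained in $W'$ form a compact $\Gamma$-space $\mathcal P$. We first apply the usual zero-dimensional extension. Take a continuous surjection $q\colon2^\NN\to\mathcal P$, and put
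$$Z_0=\{z\in(2^\NN)^\Gamma: q(z_\gamma)=\gamma^{-1}q(z_1)\text{ for all }\gamma\}\times2^\NN.$$
This is a Cantor set, on which $\Gamma$ acts by shifting the first factor. The assignment $\omega_z=q(z_1)$ is a continuous equivariant surjection $Z_0\to\mathcal P$.

If $X=C$, put $Z=Z_0$. If $X=L$, put
$$Z=\{(z^j)\in Z_0^\NN:\omega_{z^0}\supseteq\omega_{z^1}\supseteq\cdots\},\qquad \omega_z=\bigcap_j\omega_{z^j},$$
with the diagonal action. In both cases let $\ell(z)=|\omega_z|$ and $Y=F(\ell)$. In the first case $\ell\equiv1$, so $Y$ is a copy of $C$.

In the second case $\ell(z)=\inf_j|\omega_{z^j}|$ is upper semicontinuous and not identically $0$. Let $0<t\le\ell(z)$, and let $y\in Z_0$ be such that $\omega_y$ is the initial segment of $\omega_z$ of height $t$. The points $(z^0,\ldots,z^j,y,y,\ldots)$ belong to $Z$, converge to $z$ as $j\to\infty$, and $\ell$ takes the value $t$ on them. So the endpoints are dense, and $Y$ is a copy of $L$.

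The set $\{(z,\xi):z\in Z,\ \xi\in\omega_z\}$ is compact and invariant under the diagonal action. The map $(z,\xi)\mapsto(z,|\xi|)$ is a homeomorphism of this set onto $\{(z,t):0\le t\le\ell(z)\}$. It takes the invariant set $Z\times\{\rt\}$ onto $Z\times\{0\}$. Hence the action descends to an action $k$ on $Y$, and $(z,\xi)\mapsto\xi$ descends to a map $p$ satisfying (1) and (2).
\end{proof}

Liftings of single homeomorphisms of the Cantor set to fans and fences are studied in \cite{CiDaVe}.

\section{Conjugacy classes in spaces of actions}

In this section $\Gamma$ is any countable group. For $f,g\in\Act(\Gamma,X)$ and $\epsilon>0$, put
$$Q_\epsilon(f,g)=\{(x,y)\in X\times X: d(f^\gamma x,g^\gamma y)\le\epsilon\text{ for all }\gamma\in\Gamma\}.$$
We say that $g$ \emph{$\epsilon$-traces} $f$ if, for every $x\in E(X)$, some path contained in $Q_\epsilon(f,g)$ has a point with first coordinate $x$. A set $U\subseteq\Act(\Gamma,X)$ is \emph{$\epsilon$-stable} if $g$ $\epsilon$-traces $f$ for all $f,g\in U$.

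\begin{proposition}\label{pr:Trace}
The actions $f$ and $g$ $\epsilon$-trace each other iff there are $f_j\in\Act(\Gamma,X)$ and $h_j\in\Homeo(X)$ such that
$$f_j\to f,\qquad h_jf_jh_j^{-1}\to g,\qquad \limsup_j d(h_j,\Id)\le\epsilon.$$
\end{proposition}

\begin{proof}
Suppose that $f$ and $g$ $\epsilon$-trace each other. Apply Proposition \ref{pr:Lift} to the action $f\times g$ on $X\times X$ and to $W'=Q_\epsilon(f,g)$. We obtain an action $k$ on a copy $Y$ of $X$, and morphisms $p,q\colon Y\to X$, such that
$$pk^\gamma=f^\gamma p,\qquad qk^\gamma=g^\gamma q,\qquad d(p,q)\le\epsilon.$$
The images of $p$ and $q$ contain $E(X)$, so both are epimorphisms. By Lemma \ref{le:Near}, there are homeomorphisms $p_j\to p$ and $q_j\to q$. Put $f_j=p_jkp_j^{-1}$ and $h_j=q_jp_j^{-1}$. Then
$$d(f_j^\gamma,f^\gamma)=d(p_jk^\gamma,f^\gamma p_j)\to d(pk^\gamma,f^\gamma p)=0.$$
In the same way $h_jf_jh_j^{-1}=q_jkq_j^{-1}\to g$. Finally, $d(h_j,\Id)=d(q_j,p_j)\to d(q,p)$.

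Conversely, let $f_j$ and $h_j$ be as in the statement, and put $g_j=h_jf_jh_j^{-1}$. Fix $x\in E(X)$. The graph of $h_j$ over $[\rt,x]$ is a path, and $d(f_j^\gamma y,g_j^\gamma h_jy)\le d(h_j,\Id)$ for all $y$ and $\gamma$. So any Hausdorff limit of these graphs is a path in $Q_\epsilon(f,g)$, and it has a point with first coordinate $x$. Thus $g$ $\epsilon$-traces $f$. For the other direction, use $h_j^{-1}$.
\end{proof}

\begin{theorem}\label{th:Criterion}
Let $X$ be the Cantor fan or the Lelek fan, and let $\Gamma$ be a countable group.
\begin{enumerate}
\item $\Act(\Gamma,X)$ has a dense conjugacy class.
\item $\Act(\Gamma,X)$ has a comeager conjugacy class iff, for every $\epsilon>0$, every non-empty open set contains a non-empty $\epsilon$-stable open set.
\end{enumerate}
\end{theorem}

\begin{proof}
(1): Any two actions $\epsilon$-trace each other for $\epsilon=\diam X$, as the paths $\{(y,y):y\le x\}$ show. By Proposition \ref{pr:Trace}, the conjugation action is topologically transitive. So it has a dense orbit.

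(2): We use Proposition \ref{pr:Rosendal}. Suppose that $U'$ is open and $\epsilon$-stable, and let $U_1,U_2\subseteq U'$ be non-empty and open. Proposition \ref{pr:Trace} gives $h$ with $d(h,\Id)<2\epsilon$ and $h\cdot U_1\cap U_2\neq\emptyset$. This proves that the condition is sufficient.

Conversely, suppose that $U'$ is as in Proposition \ref{pr:Rosendal} for $O=\{h:d(h,\Id)<\epsilon\}$. Given $f,g\in U'$, let $U_1$ and $U_2$ run through shrinking neighborhoods of $f$ and $g$. This produces sequences as in Proposition \ref{pr:Trace}, so $U'$ is $\epsilon$-stable.
\end{proof}

\section{Staircase systems on trees}

Let $\TT$ be a tree with vertex set $V$ and with all degrees at most $\Delta<\infty$. For an integer $m\ge3$, put
$$c=\frac1m,\qquad \kappa=\frac{c}{\Delta+1},\qquad \delta=\frac{\kappa}{10},\qquad D_j=(c\ZZ+j\kappa)\cap[0,1]\quad(0\le j\le\Delta).$$
The sets $D_j$ are pairwise disjoint subsets of $\kappa\ZZ$, so distinct ones are at distance at least $\kappa$. The points $0$, $c$ and $1$ lie in $D_0$.

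\subsection{Staircases}
A \emph{staircase of type $(i,j)$} is a compact, connected, linearly ordered set $\sigma\subseteq[0,1]^2$ such that
$$(0,0),(c,c),(1,1)\in\sigma\subseteq(D_i\times[0,1])\cup([0,1]\times D_j).$$
It is a monotone arc made of vertical segments over points of $D_i$ and horizontal segments at heights in $D_j$. Its mirror image in the diagonal has type $(j,i)$.

\begin{remark}\label{re:Approx}
Let $\varphi\in\Homeo_+([0,1])$ and $\eta>0$. For all large $m$ and all $1\le j\le\Delta$, the $\eta$-neighborhood of the graph of $\varphi$ contains a staircase of type $(j,0)$.

Indeed, take the points $(0,0)$, $(c,c)$, and $(t,c\lceil m\varphi(t)\rceil)$ for $t=2c,3c,\ldots,1$. Join consecutive ones by two horizontal segments and one vertical segment, the latter lying over the point of $D_j$ between them.
\end{remark}

\begin{lemma}\label{le:Step}
Let $\sigma$ be a staircase of type $(i,j)$, and let $b\in[0,1]$ satisfy $\dist(b,D_i)>2\delta$. There is a unique $b'$ with $(b,b')\in\sigma$, and $b'\in D_j$. If $b\ge c$ then $b'\ge c$, and if $b=1$ then $b'=1$. Moreover, if $\dist((t,t'),\sigma)<\delta$, then
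$$t\ge b-\delta\ \Rightarrow\ t'\ge b'-\delta,\qquad t\le b+\delta\ \Rightarrow\ t'\le b'+\delta.$$
\end{lemma}

\begin{proof}
The part of $\sigma$ over $[b-2\delta,b+2\delta]$ is connected and lies in $[0,1]\times D_j$. So it is a horizontal segment, at some height $b'\in D_j$. As $\sigma$ is linearly ordered, each $(s,s')\in\sigma$ with $s\ge b-2\delta$ has $s'\ge b'$, and each $(s,s')\in\sigma$ with $s\le b+2\delta$ has $s'\le b'$. All the claims follow.
\end{proof}

\subsection{Labellings and configurations}
A \emph{staircase system} on $\TT$ consists of the following data.
\begin{enumerate}
\item Pairwise disjoint, finite, non-empty sets $A_v$, $v\in V$, of \emph{labels}.
\item For each $a\in A_v$, an injection $w\mapsto j(a,w)$ of the set of neighbors of $v$ into $\{0,\ldots,\Delta\}$. A neighbor $w$ is the \emph{parent} of $a$ if $j(a,w)=0$, and a \emph{child} of $a$ otherwise. So a label has at most one parent.
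\item For each $a\in A_v$ and each child $w$ of $a$, a label $a_w\in A_w$ whose parent is $v$, and a staircase $\sigma(a,w)$ of type $(j(a,w),0)$.
\end{enumerate}
Fix such a system, and write $D(a,w)=D_{j(a,w)}$. For adjacent $v,w$, we call $(a,a')\in A_v\times A_w$ \emph{matched} if $a'=a_w$ or $a=a'_v$. The two cases exclude each other. Let $\sigma_{aa'}$ be $\sigma(a,w)$ in the first case, and the mirror image of $\sigma(a',v)$ in the second. Thus $\sigma_{aa'}$ has type $(j(a,w),j(a',v))$.

A \emph{labelling} is an element $\lambda\in\prod_vA_v$ whose values at adjacent vertices are matched. It orients an edge from $v$ to $w$ if $\lambda(w)=\lambda(v)_w$. Each vertex has at most one incoming edge.

\begin{remark}\label{re:Source}
Let $\lambda$ be a labelling and $\Phi$ a finite subtree. Since $\Phi$ has more vertices than edges, some $v_0\in\Phi$ has no incoming edge in $\Phi$. Then all edges of $\Phi$ point away from $v_0$. Hence every labelling that agrees with $\lambda$ at $v_0$ agrees with $\lambda$ on $\Phi$.
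\end{remark}

Let $T_v$ be the star with legs $A_v$. For adjacent $v,w$, put
$$R_{vw}=\{((a,t),(a',t')):(a,a')\text{ is matched},\ (t,t')\in\sigma_{aa'}\}\subseteq T_v\times T_w.$$
A point $\xi\in\prod_vT_v$ is a \emph{configuration} if $\dist((\xi_v,\xi_w),R_{vw})<\delta$ for all adjacent $v,w$. It is \emph{exact} if all these distances are $0$. It is \emph{long} if $|\xi_v|\ge2c$ for some $v$.

The next lemma says that a spoke which is long at one vertex stays away from the root at all vertices. This is what allows us to handle the Lelek fan.

\begin{lemma}\label{le:Long}
Let $\xi$ be a long configuration.
\begin{enumerate}
\item $|\xi_v|\ge c-\delta$ for all $v$, and the legs $\lambda(v)$ containing the points $\xi_v$ form a labelling.
\item If $\zeta\le\xi$ is a configuration, then $\dist((|\zeta_v|,|\zeta_w|),\sigma_{\lambda(v)\lambda(w)})<\delta$ for all adjacent $v,w$.
\end{enumerate}
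\end{lemma}

\begin{proof}
(1): Let $|\xi_{v_0}|\ge2c$, and let $v_0,v_1,\ldots$ be a geodesic. We construct numbers $b_i\ge c$ such that $|\xi_{v_i}|\ge b_i-\delta$ and, whenever the geodesic continues, $\dist(b_i,D(\lambda(v_i),v_{i+1}))>2\delta$. Start with $b_0=c+\kappa/2$.

Given $b_i$, choose a matched pair $(a,a')$ and $(t,t')\in\sigma_{aa'}$ such that $((a,t),(a',t'))$ is at distance less than $\delta$ from $(\xi_{v_i},\xi_{v_{i+1}})$. Since $|\xi_{v_i}|>\delta$, we have $a=\lambda(v_i)$. Lemma \ref{le:Step} gives $b_{i+1}\in D(a',v_i)$ with $b_{i+1}\ge c$ and $|\xi_{v_{i+1}}|\ge b_{i+1}-\delta>\delta$. Hence $a'=\lambda(v_{i+1})$, so the two labels are matched. As $v_{i+2}\neq v_i$, the number $b_{i+1}$ is at distance at least $\kappa$ from $D(a',v_{i+2})$. This completes the induction.

(2): We may assume that the edge is oriented from $v$ to $w$. Choose a matched pair $(a,a')$ and $(t,t')\in\sigma_{aa'}$ such that $((a,t),(a',t'))$ is at distance less than $\delta$ from $(\zeta_v,\zeta_w)$. If $(a,a')=(\lambda(v),\lambda(w))$, we are done. Otherwise there are two cases.

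Suppose that $a'=a_w$. Then $a\neq\lambda(v)$, so $|\zeta_v|+t<\delta$. The staircase $\sigma(a,w)$ has height $0$ over $[0,\kappa)$, so $t'=0$ and $|\zeta_w|<\delta$.

Suppose that $a=a'_v$. Then $a'\neq\lambda(w)$, because $v$ is a child of $a'$ and the parent of $\lambda(w)$. The same argument applies with the coordinates exchanged.

In both cases $(|\zeta_v|,|\zeta_w|)$ is at distance less than $\delta$ from $(0,0)$, which lies on every staircase.
\end{proof}

\subsection{Tracing}
Call a map $\pi\colon X\to\prod_vT_v$ \emph{admissible} if all its values are configurations and all its coordinates $\pi_v$ are epimorphisms. Fix a finite subtree $\Phi$, and put
$$\Psi(\zeta,\zeta')=\max_{v\in\Phi}(|\zeta_v|-|\zeta'_v|)+\min_{v\in\Phi}(|\zeta_v|-|\zeta'_v|).$$
This function is continuous, nondecreasing in $\zeta$, and nonincreasing in $\zeta'$.

\begin{lemma}\label{le:Match}
Let $\pi'$ be admissible, and let $\xi$ be a long configuration. There is $y\in E(X)$ such that $\Psi(\xi,\pi'y)\le2\delta$, and
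\begin{equation}\label{eq:NoCross}
\max_{v\in\Phi}d(\zeta_v,\zeta'_v)\le5\delta+|\Psi(\zeta,\zeta')|
\end{equation}
for all configurations $\zeta\le\xi$ and $\zeta'\le\pi'y$.
\end{lemma}

\begin{proof}
Let $\lambda$ be the labelling of $\xi$, and let $v_0$ be as in Remark \ref{re:Source}. Choose $y\in E(X)$ with $\pi'_{v_0}y=(\lambda(v_0),1)$. Then $\pi'y$ is long, and its labelling agrees with $\lambda$ on $\Phi$. Apply Lemma \ref{le:Long}(2) and Lemma \ref{le:Step}, with $b=1$, along the edges of $\Phi$, which point away from $v_0$. We get $|\pi'_vy|\ge1-\delta$ for all $v\in\Phi$. Hence $\Psi(\xi,\pi'y)\le2\delta$.

Let $\zeta,\zeta'$ be as in the statement. On $\Phi$ they lie on the same legs, and by Lemma \ref{le:Long}(2) their heights follow the same staircases. Suppose that $|\zeta_v|-|\zeta'_v|>5\delta$ for some $v\in\Phi$. Then there is $b$ between these two heights with $\dist(b,\kappa\ZZ)>2\delta$.

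Let $w\in\Phi$, and apply Lemma \ref{le:Step} repeatedly along the geodesic from $v$ to $w$. This is possible because, at each intermediate vertex, the number produced lies in the set $D_j$ attached to the edge just traversed, and a different set is attached to the next edge. We obtain $b'$ with $|\zeta_w|\ge b'-\delta$ and $|\zeta'_w|\le b'+\delta$. So $|\zeta_w|-|\zeta'_w|\ge-2\delta$.

Thus either the maximum in the definition of $\Psi(\zeta,\zeta')$ is at most $5\delta$, or the minimum is at least $-2\delta$. In both cases \eqref{eq:NoCross} follows.
\end{proof}

\begin{proposition}\label{pr:Shadow}
Let $\pi,\pi'$ be admissible.
\begin{enumerate}
\item For every configuration $\xi$ there is $y\in X$ with $d(\xi_v,\pi'_vy)\le2c$ for all $v\in V$.
\item For every $x\in E(X)$ there is a path $\omega\subseteq X\times X$, having a point with first coordinate $x$, such that $d(\pi_vx',\pi'_vy')\le2c$ for all $(x',y')\in\omega$ and $v\in V$.
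\end{enumerate}
\end{proposition}

\begin{proof}
Both $X$ and the space of paths are compact. So it suffices to obtain the inequalities for $v$ in a given finite subtree $\Phi$.

(1): If $\xi$ is not long, take $y=\rt$. Otherwise, let $y$ be as in Lemma \ref{le:Match}. The continuous function $t\mapsto\Psi(\xi,\pi'(t\cdot y))$ is nonnegative at $0$ and at most $2\delta$ at $1$. So it takes a value in $[0,2\delta]$ at some $t$. By \eqref{eq:NoCross}, the point $t\cdot y$ works.

(2): If $\pi x$ is not long, then $X=L$, and $\omega=[\rt,x]\times\{\rt\}$ works. Otherwise, let $y$ be given by Lemma \ref{le:Match} for $\xi=\pi x$. Put $\mu=\max(0,\Psi(\pi x,\pi'y))\le2\delta$, and
$$\Theta(s,t)=\Psi(\pi(s\cdot x),\pi'(t\cdot y))+\delta s-(\delta+\mu)t.$$
This function is continuous, strictly increasing in $s$, and strictly decreasing in $t$. Also $\Theta(0,0)=0$ and $\Theta(1,1)\le0$, so $\Theta(s,0)\ge0\ge\Theta(s,1)$ for every $s$. Hence the zero set of $\Theta$ is the graph of a continuous increasing function $\theta\colon[0,1]\to[0,1]$ with $\theta(0)=0$.

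If $X=C$, then all coordinates of $\pi x$ and $\pi'y$ have height $1$, so $\Theta(1,1)=0$ and $\theta(1)=1$. Thus in both cases
$$\omega=\{(s\cdot x,\theta(s)\cdot y):s\in[0,1]\}$$
is a path. On the zero set of $\Theta$ we have $|\Psi|\le3\delta$. So \eqref{eq:NoCross} bounds the distances by $8\delta\le2c$.
\end{proof}

\section{Applications}

\subsection{Virtually free groups, and ample generics}
Let $\Gamma$ be a finitely generated virtually free group. By \cite{KaPiSo}, it acts on a locally finite tree $\TT$ with finite vertex stabilizers and finitely many orbits of vertices. For a free group one can take the Cayley tree.

Fix a finite set $V_0\subseteq V$ of orbit representatives, and $v_*\in V_0$. A \emph{frame} over $v\in V$ is a pair $(\gamma,u)\in\Gamma\times V_0$ with $\gamma u=v$. Over each vertex there is a finite, non-zero number of frames. The group acts freely on frames by $\beta(\gamma,u)=(\beta\gamma,u)$.

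A staircase system is \emph{invariant} if $\Gamma$ acts on its labels so that $\gamma A_v=A_{\gamma v}$ and all the data are preserved. Then each $\gamma$ induces isometries $T_v\to T_{\gamma v}$, and $\Gamma$ acts on $\prod_vT_v$ by $(\gamma\xi)_{\gamma v}=\gamma\xi_v$.

\begin{proposition}\label{pr:Model}
Let $U\subseteq\Act(\Gamma,X)$ be non-empty and open, and let $\epsilon>0$. There are an invariant staircase system, an action $k\in U$, and an admissible map $r\colon X\to\prod_vT_v$ with exact values, such that $rk^\gamma=\gamma r$ for all $\gamma$, and
\begin{equation}\label{eq:Fine}
d(r_ux,r_ux')\le5c\ \Rightarrow\ d(x,x')\le\epsilon\qquad(u\in V_0,\ x,x'\in X).
\end{equation}
\end{proposition}

\begin{proof}
Fix $f\in U$. By uniform continuity, there are a finite $\Sigma\subseteq\Gamma$ and $\epsilon_0\in(0,\epsilon/5)$ such that an action $k$ belongs to $U$ whenever
\begin{equation}\label{eq:InU}
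\forall\gamma\in\Sigma\ \forall x\ \exists x'\ \bigl(d(x,x')<2\epsilon_0\text{ and }d(k^\gamma x,f^\gamma x')<\epsilon_0\bigr).
\end{equation}
Let $\Phi_0$ be a finite subtree containing $V_0$ and $\Sigma^{-1}v_*$. Choose $\eta>0$ such that $d(x,x')<\eta$ implies $d(f^\gamma x,f^\gamma x')<\epsilon_0/|\Phi_0|$ for each of the finitely many frames $(\gamma,u)$ over vertices of $\Phi_0$.

For each neighbor $w$ of a vertex of $V_0$, fix a frame $(\gamma_w,u_w)$ over $w$. Choose a finite $N\subseteq E(X)$ that contains the set given by Lemma \ref{le:Near} for $\epsilon_0$. We take $N$ so dense in $E(X)$ that, for every $x\in E(X)$ and every such $w$, there is $x'\in N$ with
\begin{equation}\label{eq:Net}
d(t\cdot x,t\cdot f^{\gamma_w}x')<\eta\quad\text{for all }t\in[0,1].
\end{equation}

\emph{The labels.} Let $A_v$ consist of all $a=(\gamma,u,x,w)$, where $(\gamma,u)$ is a frame over $v$, $x\in N$, and $w$ is a neighbor of $v$ or the symbol $*$. The group acts freely on labels by $\beta a=(\beta\gamma,u,x,\beta w)$, where $\beta*=*$. So we may define the remaining data arbitrarily on the finitely many labels with $\gamma=1$, and extend them by invariance. Choose $j(a,\cdot)$ so that the last entry of $a$ is its parent, with $*$ meaning that there is none. Define morphisms $\iota_v\colon T_v\to X$ by $\iota_v(a,t)=f^\gamma(t\cdot x)$. They satisfy $\iota_{\beta v}\circ\beta=f^\beta\circ\iota_v$.

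\emph{The staircases.} Let $a\in A_u$ be a label that begins with $(1,u,x)$, and let $w$ be a child of $a$. Take $x'$ as in \eqref{eq:Net}, and put $a_w=(\gamma_w,u_w,x',u)$. There is $\varphi\in\Homeo_+([0,1])$ with $t\cdot f^{\gamma_w}x'=f^{\gamma_w}(\varphi(t)\cdot x')$ for all $t$. By Remark \ref{re:Approx}, if $m$ is large enough, we can choose $\sigma(a,w)$ so that
$$d(\iota_u(a,t),\iota_w(a_w,t'))<\eta\quad\text{for }(t,t')\in\sigma(a,w).$$
The maps $\iota_v$ do not depend on $m$. So we can also require that each $\iota_u$, $u\in V_0$, map points at distance at most $5c$ to points at distance at most $\epsilon_0$. By invariance and the choice of $\eta$, every exact configuration $\xi$ satisfies
\begin{equation}\label{eq:Close}
d(\iota_v\xi_v,\iota_{v_*}\xi_{v_*})<\epsilon_0\quad\text{for }v\in\Phi_0.
\end{equation}

Now discard all labels that occur in no labelling. The remaining ones are closed under $\Gamma$ and under the maps $a\mapsto a_w$. A label without a parent is not discarded, because it generates a labelling by passing repeatedly to children. So we still have an invariant staircase system, and \eqref{eq:Close} still holds.

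\emph{The action.} The set $W'$ of exact configurations is closed and invariant. For each labelling $\lambda$, it contains a path that ends at $((\lambda(v),1))_v$. To see this, replace each $\sigma_{\lambda(v)\lambda(w)}$ by the graph of an increasing homeomorphism lying in its $1/n$-neighborhood. As $\TT$ is a tree, the points on the legs $\lambda(v)$ whose heights satisfy all these relations form a path, parametrized by the height at $v_*$. Any Hausdorff limit of these paths, as $n\to\infty$, lies in $W'$.

Proposition \ref{pr:Lift} now gives an action $k$ on a copy $Y$ of $X$, and an equivariant map $r\colon Y\to W'$ whose coordinates are epimorphisms. The image of the morphism $\iota_{v_*}r_{v_*}$ contains $N$, because of the labels $(1,v_*,x,*)$. By Lemma \ref{le:Near}, this morphism is at distance less than $\epsilon_0$ from a homeomorphism $Y\to X$. Identify $Y$ with $X$ by that homeomorphism. Using \eqref{eq:Close}, we get
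$$d(x,\iota_{v_*}r_{v_*}x)<\epsilon_0,\qquad d(x,\iota_vr_vx)<2\epsilon_0\quad(v\in\Phi_0).$$
Since $5\epsilon_0<\epsilon$, this proves \eqref{eq:Fine}. For $\gamma\in\Sigma$ and $v=\gamma^{-1}v_*$, we have $\iota_{v_*}r_{v_*}(k^\gamma x)=f^\gamma(\iota_vr_vx)$. So \eqref{eq:InU} holds with $x'=\iota_vr_vx$, and $k\in U$.
\end{proof}

Keep the notation of Proposition \ref{pr:Model}. For $g\in\Act(\Gamma,X)$ and a frame $e=(\gamma,u)$ over $v$, define an epimorphism
$$r^g_e=\gamma\circ r_u\circ g^{\gamma^{-1}}\colon X\to T_v.$$
Then $r^k_e=r_v$, and $r^g_{\beta e}\circ g^\beta=\beta\circ r^g_e$. Let $U'$ be the set of all $g\in U$ such that, for all $x\in X$ and all frames $e,e'$ over vertices $v,w$,
\begin{equation}\label{eq:Uprime}
\begin{aligned}
d(r^g_ex,r^g_{e'}x)&<\delta&&\text{if }v=w,\\
\dist((r^g_ex,r^g_{e'}x),R_{vw})&<\delta&&\text{if }v,w\text{ are adjacent}.
\end{aligned}
\end{equation}
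By invariance, it is enough to require this for $e=(1,u)$, $u\in V_0$. That leaves finitely many conditions, and each of them is open because $X$ is compact. So $U'$ is an open neighborhood of $k$. We call it a \emph{staircase neighborhood for $\epsilon$}.

Choose one frame $e(v)$ over each vertex $v$. For $g\in U'$, the map $\pi^g=(r^g_{e(v)})_{v\in V}$ is admissible. Since $r_u\circ g^\gamma=\gamma\circ r^g_{(\gamma^{-1},u)}$, we have
\begin{equation}\label{eq:Orbit}
d\bigl(r_u(g^\gamma x),\gamma\pi^g_{\gamma^{-1}u}(x)\bigr)<\delta\qquad(\gamma\in\Gamma,\ u\in V_0,\ x\in X).
\end{equation}

\begin{theorem}\label{th:Main}
Every finitely generated virtually free group has a generic action on the Cantor fan, and a generic action on the Lelek fan.
\end{theorem}

\begin{proof}
By Theorem \ref{th:Criterion}, it suffices to show that a staircase neighborhood $U'$ for $\epsilon$ is $\epsilon$-stable. Let $g,g'\in U'$ and $x\in E(X)$. Let $\omega$ be the path given by Proposition \ref{pr:Shadow}(2) for $\pi^g$ and $\pi^{g'}$. For $(x',y')\in\omega$ and $\gamma\in\Gamma$, inequality \eqref{eq:Orbit} gives
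$$d\bigl(r_{v_*}(g^\gamma x'),r_{v_*}(g'^{\gamma}y')\bigr)\le2c+2\delta\le5c.$$
By \eqref{eq:Fine}, $\omega\subseteq Q_\epsilon(g,g')$. So $g'$ $\epsilon$-traces $g$.
\end{proof}

\begin{corollary}\label{co:Ample}
The groups $\Homeo(C)$ and $\Homeo(L)$ have ample generics. In particular:
\begin{enumerate}
\item every homomorphism from either group to a separable topological group is continuous,
\item in either group, every subgroup of index less than $2^{\aleph_0}$ is open,
\item $\Homeo(L)$ has no proper subgroup of index less than $2^{\aleph_0}$, and it is not the union of a countable chain of proper subgroups.
\end{enumerate}
\end{corollary}

\begin{proof}
Apply Theorem \ref{th:Main} to $F_n$. By \cite[Section 6]{KeRo}, a Polish group with ample generics satisfies (1) and (2), and it is not the union of a countable chain of non-open subgroups. By \cite[Corollary 3.3]{BaKw}, $\Homeo(L)$ is generated by every neighborhood of the identity. So it has no proper open subgroup, and (3) follows.
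\end{proof}

\begin{remark}
The group $\Homeo(C)$ contains a closed copy of $\Homeo_+([0,1])$, acting on heights, and hence a copy of $\mathbb R$. So it has ample generics without being quasi non-archimedean in the sense of \cite{GeLe}.
\end{remark}

\begin{remark}
Finite generation cannot be dropped from Theorem \ref{th:Main}. As in \cite{KeRo}, a comeager orbit in $\Homeo(X)^\NN$ would contain a sequence with a subsequence tending to the identity. But convergence to the identity along a fixed set of indices is a conjugacy-invariant, meager condition.
\end{remark}

\subsection{Generic dynamics}
Let $S$ be a finite generating set of $\Gamma$. A \emph{$\rho$-pseudo-orbit} of an action $g$ is a family $(x_\gamma)_{\gamma\in\Gamma}$ with $d(g^sx_\gamma,x_{s\gamma})<\rho$ for all $s\in S$ and $\gamma\in\Gamma$. The action has \emph{shadowing} if for every $\epsilon>0$ there is $\rho>0$ such that, for each $\rho$-pseudo-orbit, some $y$ satisfies $d(g^\gamma y,x_\gamma)\le\epsilon$ for all $\gamma$. A \emph{Li--Yorke pair} of a homeomorphism $h$ is a pair $x,y$ with
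$$\liminf_{n\to\infty}d(h^nx,h^ny)=0<\limsup_{n\to\infty}d(h^nx,h^ny).$$
For the Cantor set, the analogue of part (1) below is due to Doucha \cite{Do}. For $\Gamma=\ZZ$, part (2) is due to Malicki \cite{Ma2}.

\begin{theorem}\label{th:Dynamics}
Let $\Gamma$ be a finitely generated virtually free group, and let $g$ be a generic action of $\Gamma$ on $C$ or on $L$.
\begin{enumerate}
\item The action $g$ has shadowing.
\item For every $\gamma\in\Gamma$, the homeomorphism $g^\gamma$ has no Li--Yorke pairs. In particular, it has zero topological entropy.
\end{enumerate}
\end{theorem}

\begin{proof}
For each $\epsilon$, the union of all staircase neighborhoods for $\epsilon$ is open and dense. Both properties are invariant under conjugacy. So we may assume that $g$ lies in a staircase neighborhood for every $\epsilon>0$. Fix $\epsilon$ and such a neighborhood.

(1): Let $(x_\gamma)$ be a $\rho$-pseudo-orbit. For a frame $e=(\gamma,u)$, put $\xi_e=\gamma r_u(x_{\gamma^{-1}})$. Suppose that $e$ and $e'=(\gamma\beta,u')$ lie over equal or adjacent vertices. Then $\beta$ belongs to a fixed finite set, so $x_{\beta^{-1}\gamma^{-1}}$ is uniformly close to $g^{\beta^{-1}}x_{\gamma^{-1}}$ when $\rho$ is small. Hence $\gamma^{-1}(\xi_e,\xi_{e'})$ is uniformly close to $(r^g_{(1,u)}x,r^g_{(\beta,u')}x)$, where $x=x_{\gamma^{-1}}$.

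By compactness, \eqref{eq:Uprime} holds with some constant smaller than $\delta$. So, for small $\rho$, the points $\xi_e$ also satisfy the inequalities \eqref{eq:Uprime}. Then $\xi=(\xi_{e(v)})_v$ is a configuration, and $d(r_ux_\gamma,\gamma\xi_{\gamma^{-1}u})<\delta$ for all $\gamma$ and $u\in V_0$. Take $y$ from Proposition \ref{pr:Shadow}(1), applied to $\xi$ and $\pi^g$. By \eqref{eq:Orbit} and \eqref{eq:Fine}, $d(g^\gamma y,x_\gamma)\le\epsilon$ for all $\gamma$.

(2): We may assume that $\gamma$ has infinite order. It then fixes no vertex and inverts no edge, so it translates a line in $\TT$ by some $l\ge1$. After conjugating $\gamma$, we may assume that this line contains some $u\in V_0$. Let $u=v_0,v_1,\ldots$ be the ray on this line with $v_{i+l}=\gamma^{-1}v_i$. Put $h=g^\gamma$. We claim that for every $x\in X$ there are $n_0,P\ge1$ such that
\begin{equation}\label{eq:Periodic}
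d(h^nx,h^{n'}x)\le\epsilon\quad\text{whenever }n,n'\ge n_0\text{ and }n\equiv n'\pmod P.
\end{equation}
Let $\xi=\pi^gx$. By \eqref{eq:Orbit} and \eqref{eq:Fine}, it suffices to prove the same statement for the sequence $\gamma^n\xi_{v_{nl}}\in T_u$, with $4c$ in place of $\epsilon$. This is clear if $\xi$ is not long. So let $\xi$ be long, with labelling $\lambda$.

We use the following fact twice. A sequence in a finite set is eventually periodic if each term determines the next one, or if each term determines the previous one, by a rule that is eventually periodic in the index.

Once an edge of the ray points forward, all later edges do. So, far enough along the ray, each label determines the next one, or each label determines the previous one. By invariance of the system, the labels $\gamma^n\lambda(v_{nl})\in A_u$ are eventually periodic, and so are the staircases $\sigma_i=\sigma_{\lambda(v_i)\lambda(v_{i+1})}$.

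Put $t_i=|\xi_{v_i}|$ and $D_i^\pm=D(\lambda(v_i),v_{i\pm1})$ for $i\ge1$. As $(t_i,t_{i+1})$ is within $\delta$ of $\sigma_i$, either $t_i$ is within $\delta$ of $D_i^+$, or $t_{i+1}$ is within $\delta$ of $D_{i+1}^-$. Suppose first that some $t_i$ is within $\delta$ of a point $b_i\in D_i^-$. By Lemma \ref{le:Step}, the same holds for all later indices, and $b_{i+1}$ is determined by $b_i$ and $\sigma_i$. Otherwise every $t_i$ is within $\delta$ of a unique $b_i\in D_i^+$. Then Lemma \ref{le:Step}, applied to the mirror image of $\sigma_i$, shows that $b_i$ is determined by $b_{i+1}$ and $\sigma_i$. In both cases $(b_i)$ is eventually periodic, and the claim follows.

Suppose now that $\liminf_n d(h^nx,h^ny)=0$. Choose $n_0$ and $P$ such that \eqref{eq:Periodic} holds for both $x$ and $y$. By uniform continuity, there is $n\ge n_0$ with $d(h^{n+i}x,h^{n+i}y)\le\epsilon$ for $0\le i<P$. Hence $\limsup_n d(h^nx,h^ny)\le3\epsilon$. As $\epsilon$ was arbitrary, $x,y$ is not a Li--Yorke pair. Finally, positive entropy implies the existence of Li--Yorke pairs \cite{BlGlKoMa}.
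\end{proof}

\subsection{The Cantor set}
Forgetting the heights, we get an extension of the theorems of Kwiatkowska and Doucha recalled in the introduction.

\begin{theorem}\label{th:Cantor}
Every finitely generated virtually free group has a generic action on the Cantor set.
\end{theorem}

\begin{proof}
Let $X=C$ and $K=E(C)$. Fix $\epsilon>0$ and a non-empty open $U_0\subseteq\Act(\Gamma,K)$. The set $U$ of actions on $C$ whose restriction to $K$ lies in $U_0$ is open. It is non-empty, since it contains the cones over the members of $U_0$. Apply Proposition \ref{pr:Model} to $U$ and $\epsilon$.

Identify the tips of $T_v$ with $A_v$. For $g\in\Act(\Gamma,K)$, define continuous surjections $r^g_e\colon K\to A_v$ by the same formula as before. Let $U_0'$ consist of all $g\in U_0$ such that $r^g_e=r_v|_K$ for every frame $e$ over a vertex $v$ that lies in $V_0$ or is adjacent to $V_0$. This is an open set containing $k|_K$.

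Let $g\in U_0'$. By invariance, $r^g_e$ depends only on the vertex under $e$, and these maps combine to an equivariant map $\pi^g$ from $K$ to the space of labellings. Its image is compact, and it is dense by Remark \ref{re:Source}. So $\pi^g$ is onto. Thus, for $g,g'\in U_0'$, the closed invariant set
$$B=\{(x,y)\in K\times K:\pi^gx=\pi^{g'}y\}$$
projects onto both factors. By \eqref{eq:Fine}, $d(x,y)\le\epsilon$ on $B$.

Hence the Cantor set $B\times2^\NN$ carries an action with factor maps $p,q$ onto $g,g'$ such that $d(p,q)\le\epsilon$. Continuous surjections between Cantor sets are uniform limits of homeomorphisms. So the computation in the proof of Proposition \ref{pr:Trace} gives $g_j\to g$ and $h_j$ with $h_jg_jh_j^{-1}\to g'$ and $\limsup_j d(h_j,\Id)\le\epsilon$. The same computation, with $K\times K$ in place of $B$, shows that the conjugation action on $\Act(\Gamma,K)$ is topologically transitive. Now apply Proposition \ref{pr:Rosendal}.
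\end{proof}

\end{document}
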